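\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Open Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cantor}{{\{0,1\}^\omega}}
\newcommand{\Words}{{\{0,1\}^*}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}

\title{Separating pairs and faithful $\T^\omega$-representations\\ of compact sets}
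\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A faithful $\T^\omega$-representation treats compact sets as partially specified points, and uses as few copies of $\bot$ as possible for finite sets. Pauly and Tsuiki constructed one for every computably compact computable metric space. We determine exactly which computably admissible, computably Hausdorff spaces have one. The criterion is a separation property for pairs of points. It holds for all computable metric spaces and for the Kleene--Kreisel spaces, but fails for some countable computably compact spaces. Relative to an oracle, it says that every compact subset is Hausdorff.

Whenever a faithful representation exists, we obtain one in which each name of a totally disconnected compact set describes a tree whose body is homeomorphic to that set. We apply this to Weihrauch degrees of choice problems.
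\end{abstract}

\section{Introduction}

Computable analysis transfers computability from Cantor space to other sets by means of representations \cite{weihrauch}. Names can also be taken from $\T^\omega$, where $\T=\{0,1,\bot\}$ is Plotkin's domain and $\bot$ marks a digit that never arrives \cite{tsuiki}. \name{Pauly} and \name{Tsuiki} \cite{PT} used such names for compact sets, in such a way that filling in copies of $\bot$ selects a subset. We write $p\preceq q$ if $q$ arises from $p$ by filling in digits, and $\K_+(\X)$ for the space of non-empty compact subsets of a represented space $\X=(X,\delta)$.

\begin{definition}[\cite{PT}]\label{def:faithful}
A $\T^\omega$-representation $\psi$ of $\K_+(\X)$ is \emph{hereditary} if, for each $p\in\dom(\psi)$, the sets $\psi(q)$ with $p\preceq q\in\dom(\psi)$ are exactly the non-empty compact subsets of $\psi(p)$. It is \emph{faithful} if in addition, whenever $\psi(p)$ is finite,
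\begin{itemize}
\item[(1)] $\bot$ occurs exactly $|\psi(p)|-1$ times in $p$, and
\item[(2)] every $q\in\Cantor$ with $p\preceq q$ belongs to $\dom(\psi)$.
\end{itemize}
\end{definition}

Here a representation \emph{of} $\K_+(\X)$ is required to be computably equivalent to the standard one. As in \cite{PT}, the empty set can be included by adding one leading position, which receives a digit once emptiness is recognized. We therefore consider only non-empty sets.

The main theorem of \cite{PT} gives a faithful representation when $\X$ is a computably compact computable metric space. It is also noted there that this covers computably compact, computably Hausdorff spaces with an effectively open representation. The proof rests on proper dyadic subbases and uses compactness at several points. We show that compactness, metrizability and a countable base can all be dropped. What is needed is the following property.

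\begin{definition}\label{def:pair}
A \emph{separating pair} for $\X$ consists of computable maps $\alpha,\beta:\dom(\delta)\to\T^\omega$ such that for all $p,q\in\dom(\delta)$:
\begin{itemize}
\item[(S1)] if $\delta(p)=\delta(q)$, then $\alpha(p)\preceq\beta(q)$;
\item[(S2)] if $\delta(p)\neq\delta(q)$, then $\alpha(p)$ and $\alpha(q)$ have opposite digits at some position.
\end{itemize}
\end{definition}

Thus $\alpha$ extracts from a name enough digits to tell its point from every other point, and $\beta$ recovers these digits from any other name of the same point.

Our main result, Theorem~\ref{theo:main}, states that for a computably admissible, computably Hausdorff space $\X$, the space $\K_+(\X)$ has a faithful representation if and only if $\X$ has a separating pair. The representation we construct also satisfies more than Definition~\ref{def:faithful} asks. Condition (2) holds for all names, and heredity is witnessed by continuous translations. Condition (1) extends from cardinality to homeomorphism type: a name of a totally disconnected set $K$ codes a binary tree whose body is homeomorphic to $K$. For any other $K$ this is impossible.

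Theorem~\ref{theo:top} is the topological counterpart and assumes no Hausdorff property. For an admissible $T_1$-space, a faithful representation by trees exists relative to some oracle if and only if all compact subsets are Hausdorff. Examples~\ref{ex:fan} and~\ref{ex:two} show that separating pairs need not exist, even for computably compact, computably Hausdorff spaces. We do not obtain an effective classification beyond computably Hausdorff spaces. For spaces without unique sequential limits, we classify only the representations given by trees (see Example~\ref{ex:double}).

The coding of trees in Section~\ref{sec:trees} is taken from \cite{PT}, as is the idea of discarding superfluous paths when a cover falls into separate pieces. We also have to cover compact sets by compact sets of names, and results of this kind are known in particular settings. \name{Escard\'o} \cite{escardo} showed that non-empty exhaustible sets of Kleene--Kreisel functionals are computable images of Cantor space. \name{De Brecht} \cite{debrecht} describes the computably compact, computably Hausdorff effective quasi-Polish spaces by closed partial equivalence relations on Cantor space. \name{Barbieri}, \name{Carrasco-Vargas} and \name{Rojas} \cite[Theorem 3.18]{BCR} show that a zero-dimensional computably compact subset of a computable metric space is computably homeomorphic to an effectively closed subset of $\Cantor$. Like them we search for clopen partitions, but our algorithm must also work when there are none.

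Section~\ref{sec:pairs} shows that separating pairs are necessary, and Section~\ref{sec:main} that they are sufficient. In Section~\ref{sec:choice} we extend the application to finite choice from \cite{PT}.

\section{Notation and Fundamentals}

\subsection{Notation}

For $w\in\Words$, let $[w]\subseteq\Cantor$ be the set of its extensions, and put $\delta[w]=\delta([w]\cap\dom(\delta))$. We write $\sqsubseteq$ for the prefix relation, $p_{\leq m}$ for the prefix of $p$ of length $m$, and $A^c$ for $\Cantor\setminus A$.

The symbols $0$ and $1$ are \emph{digits}. Elements of $\Cantor\subseteq\T^\omega$ are \emph{total}. Two elements of $\T^\omega$ are \emph{compatible} if they do not have opposite digits at any position. If $p(i)=\bot$, then $p[i\mapsto b]$ is obtained by writing $b$ at position $i$. An element of $\T^\omega$ is read and written by enumerating its digits together with their positions. When a machine with output in $\T^\omega$ is run on an invalid input, we keep only the first digit that it writes at each position.

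\subsection{Background on represented spaces}

We use the framework of \cite{pauly,schroder-survey}. A represented space $\X=(X,\delta)$, with $\delta:\subseteq\Cantor\to X$, carries the final topology of $\delta$. An open set $U\in\Op(\X)$ is given by an enumeration, possibly with pauses, of any $W\subseteq\Words$ such that
\[
\delta^{-1}(U)=\dom(\delta)\cap\bigcup_{w\in W}[w].
\]
We then say that $W$ \emph{describes} $U$. A closed set in $\A(\X)$ is given by its complement. A compact set $K\in\K(\X)$ is given by a procedure, with an oracle, that semidecides $K\subseteq U$ for $U\in\Op(\X)$. Every topologically compact set has such a name \cite[Proposition 4.7]{schroder-survey}. All spaces whose compact sets we consider are $T_1$, so the name determines the set.

The space $\X$ is \emph{computably Hausdorff} if inequality is semidecidable, and \emph{computably compact} if $X$ is a computable element of $\K(\X)$. It is \emph{computably admissible} if $x$ can be computed from $\{x\}\in\K(\X)$, and \emph{admissible} if this holds relative to some oracle. Every topologically continuous map from a represented space into an admissible one has a continuous realizer. A partial map on $\Cantor$ is continuous iff it is computable relative to some oracle.

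We use the following facts from \cite{pauly} without comment. Countable intersections of closed sets are computable. So are continuous images and finite unions of compact sets, and the intersection of a compact set with a closed set, all as compact sets. Emptiness of a compact set is semidecidable. If $\X$ is computably Hausdorff, then it is $T_1$ and $\id:\K(\X)\to\A(\X)$ is well-defined and computable. The spaces $\K(\Cantor)$ and $\A(\Cantor)$ are computably the same.

\begin{observation}\label{obs:push}
Suppose that from some data we can compute a closed set $D\subseteq\Cantor$ and evaluate a map $f:D\to X$. Let $R:D\to\dom(\delta)$ be the resulting realizer of $f$. Then from the same data we can compute the compact set $R(D)\subseteq\dom(\delta)$, and $\delta(R(D))=f(D)$.
\end{observation}

\subsection{Cover names}

It is convenient to describe compact sets by finite covers whose members need not be open.

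\begin{definition}
A \emph{cover name} of a compact set $K\subseteq X$ is an enumeration of a family $\Phi$ of finite sets of words such that
\begin{itemize}
\item[(C1)] $K\subseteq\bigcup_{w\in F}\delta[w]$ for each $F\in\Phi$;
\item[(C2)] if $W\subseteq\Words$ contains a prefix of every element of $\delta^{-1}(K)$, then $F\subseteq W$ for some $F\in\Phi$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:covernames}
If $\X$ is computably Hausdorff, then cover names and standard names of compact sets can be computed from each other.
\begin{proof}
Let $\Phi$ be given, and let $W$ describe $U$. By (C1) and (C2), we have $K\subseteq U$ iff some $F\in\Phi$ is a subset of $W$. This is semidecidable.

Conversely, let a standard name of $K$ be given. Compute an enumeration of some $W_0$ describing $X\setminus K$. Run the test for $K\subseteq U$ on all finite initial segments $s$ of enumerations, and let $F_s$ be the set of words in $s$. If $s$ is accepted, then $K\subseteq\bigcup_{w\in F_s}\delta[w]$. Indeed, if $x\in K$ were not in this union, then $s$ would extend to a name of the open set $X\setminus\{x\}$, which must not be accepted.

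Let $\Phi$ consist of all finite $F$ such that $F_s\subseteq F\cup W_0$ for some accepted $s$. Then (C1) holds, since $\delta[w]\cap K=\emptyset$ for $w\in W_0$. If $W$ is as in (C2), then $W\cup W_0$ describes $X$. So an initial segment $s$ of an enumeration of $W\cup W_0$ is accepted, and $F_s\cap W\in\Phi$.
\end{proof}
\end{lemma}

\section{Coding pruned trees in $\T^\omega$}\label{sec:trees}

We recall the coding from \cite[Section 3]{PT} in the form we need. Identify the positions of $p\in\T^\omega$ with binary words by a computable bijection. Define a tree $T_p$ by $\varepsilon\in T_p$ and
\[
wb\in T_p\iff w\in T_p\ \text{ and }\ p(w)\in\{b,\bot\}.
\]
This tree has no leaves, so its body $[T_p]$, the set of its infinite paths, is non-empty. We call $p$ \emph{reduced} if $p(w)\neq\bot$ for all $w\notin T_p$.

\begin{lemma}\label{lem:trees}
\begin{enumerate}
\item The map $p\mapsto[T_p]:\T^\omega\to\K(\Cantor)$ is computable. If $p\preceq q$, then $[T_q]\subseteq[T_p]$. If $q$ is total, then it is reduced and $[T_q]$ is a singleton.
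\item If $\bot$ occurs $n<\infty$ times in $p$, then $|[T_p]|\leq n+1$. If $p$ is reduced and $[T_p]$ is finite, then $\bot$ occurs exactly $|[T_p]|-1$ times.
\item From a non-empty closed $C\subseteq\Cantor$ we can compute a reduced $q$ with $[T_q]=C$. If $C\subseteq[T_p]$ and an oracle tells us the value of $p$ at each position, we can also ensure $p\preceq q$.
\end{enumerate}
\begin{proof}
The first item is immediate from the definition. For the second, every branching vertex of $T_p$ carries $\bot$, and for reduced $p$ no other word does. A non-empty binary tree without leaves has $n+1$ paths if it has $n$ branching vertices, and infinitely many if it has infinitely many.

For the third item, say that $b$ is \emph{permitted} at $w$ if $C\cap[w(1-b)]=\emptyset$. This is semidecidable. At each $w$ we write the first digit found to be permitted, if any. By induction on the length of words, $T_q=\{w\mid C\cap[w]\neq\emptyset\}$. Outside this tree both digits are permitted, so $q$ is reduced. If $C\subseteq[T_p]$, then every digit of $p$ is permitted. We copy these digits and search only at the other positions.
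\end{proof}
\end{lemma}

\begin{definition}
A $\T^\omega$-representation $\psi$ of $\K_+(\X)$ is a \emph{tree representation} if there is a continuous $\gamma:\subseteq\Cantor\to X$ such that $[T_p]\subseteq\dom(\gamma)$ and $\psi(p)=\gamma([T_p])$ for all $p\in\dom(\psi)$.
\end{definition}

The construction in \cite{PT} is of this kind, and so is ours.

\section{Separating pairs}\label{sec:pairs}

\subsection{Spaces with separating pairs}

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item A space with a separating pair is computably Hausdorff.
\item If $\X$ has a separating pair and there is a computable injection $\Y\to\X$, then $\Y$ has a separating pair. In particular, the notion is invariant under equivalence of representations.
\item Every computable metric space has a separating pair. So does every computably Hausdorff space with an effectively open representation, that is, one for which $w\mapsto\delta[w]\in\Op(\X)$ is well-defined and computable.
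\item If $\X$ has a separating pair and $\Y$ has a computable dense sequence, then the function space $\mathcal{C}(\Y,\X)$ has a separating pair.
\end{enumerate}
\begin{proof}
\begin{enumerate}
\item If $\delta(p)=\delta(q)$, then $\alpha(p)$ and $\alpha(q)$ both lie below $\beta(q)$. Hence $\delta(p)\neq\delta(q)$ iff $\alpha(p)$ and $\alpha(q)$ are incompatible, which is semidecidable.
\item Compose $\alpha$ and $\beta$ with a realizer of the injection.
\item It suffices to find a computable sequence of pairs $(V_{n,0},V_{n,1})$ of disjoint open sets such that any two distinct points lie on opposite sides of some pair. We then let $\alpha(p)=\beta(p)$ have the digit $i$ at position $n$ iff $\delta(p)\in V_{n,i}$.

In a computable metric space, use $\{x\mid d(x,a)<r\}$ and $\{x\mid d(x,a)>r\}$, for $a$ in the dense sequence and $r$ rational. In the second case, use $\delta[u]$ and $\delta[v]$ for the pairs of words $(u,v)$ on which the test for inequality accepts.
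\item Applying $\alpha$ and $\beta$ in each coordinate gives a separating pair for $\X^\omega$. Evaluation along the dense sequence is a computable map $\mathcal{C}(\Y,\X)\to\X^\omega$. It is injective, because $\{y\mid f(y)\neq g(y)\}$ is open by the first item. Now apply the second item.\qedhere
\end{enumerate}
\end{proof}
\end{proposition}

\subsection{Necessity of separating pairs}

Let $\K_{\leq2}(\X)$ be the subspace of $\K_+(\X)$ consisting of the sets with at most two elements. Definition~\ref{def:faithful} makes sense for this subspace as well. The next proof uses that a finite part of a name of a two-point set can still be continued to a name of a singleton. This device also appears in \cite[Section 3]{NPPV}.

\begin{proposition}\label{prop:necessary}
Let $\X$ be computably Hausdorff. If $\K_{\leq2}(\X)$ has a faithful representation $\psi$, then $\X$ has a separating pair.
\begin{proof}
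By Lemma~\ref{lem:covernames}, there is a machine $M$ that turns cover names of sets in $\K_{\leq2}(\X)$ into $\psi$-names.

(i) Inputs for $M$.

For words $u,v$ of the same length $m$, let $s(u,v)$ be the list of all sets $\{u_{\leq k},v_{\leq l}\}$ with $k,l\leq m$. We order it by $\max(k,l)$, and then lexicographically by $(k,l)$. For $p,p'\in\dom(\delta)$, the lists $s(p_{\leq m},p'_{\leq m})$ are initial segments of one cover name of $\{\delta(p),\delta(p')\}$.

For $r\in\dom(\delta)$, let $s(u,v)*r$ be $s(u,v)$ followed by $\{r_{\leq0}\},\{r_{\leq1}\},\ldots$. If $\delta(r)\in\delta[u]\cup\delta[v]$, this is a cover name of $\{\delta(r)\}$. Let $\sigma(u,v)\in\T^\omega$ consist of the finitely many digits that $M$ writes within $m$ steps on input $s(u,v)$, without reading beyond it.

(ii) Certificates.

Since $\X$ is computably Hausdorff, some machine semidecides $\delta(r)\notin\psi(q)$ for total $q\in\dom(\psi)$ and $r\in\dom(\delta)$. Let $\tau\in\T^\omega$ have finitely many digits. We say that $\tau$ \emph{excludes} a word $w$ if this machine accepts using only the digits of $\tau$ as information on $q$, and only $w$ as information on $r$. This relation is computably enumerable and is preserved when $\tau$ or $w$ is extended. It implies $\psi(q)\cap\delta[w]=\emptyset$ for every total $q\in\dom(\psi)$ above $\tau$.

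A \emph{certificate} is a tuple $c=(u,v,i,b)$ with $|u|=|v|$ and $\sigma(u,v)(i)=\bot$, such that
\[
\sigma(u,v)[i\mapsto b]\text{ excludes }v
\quad\text{and}\quad
\sigma(u,v)[i\mapsto1-b]\text{ excludes }u.
\]
The set of certificates is computably enumerable.

(iii) Definition of $\alpha$ and $\beta$.

We index positions by tuples $c=(u,v,i,b)$, and write nothing at $c$ until it is found to be a certificate. For a certificate $c$, let $\beta(r)(c)$ be the digit that $M$ writes at position $i$ on input $s(u,v)*r$, or $\bot$ if there is none. We claim that
\begin{equation}\label{eq:beta}
\delta(r)\in\delta[u]\ \Rightarrow\ \beta(r)(c)=b,
\qquad
\delta(r)\in\delta[v]\ \Rightarrow\ \beta(r)(c)=1-b.
\end{equation}
In both cases $M$ produces a name $q\succeq\sigma(u,v)$ of $\{\delta(r)\}$, and $q$ is total by faithfulness. If $\delta(r)\in\delta[u]$, then $q(i)=1-b$ is impossible, because $\sigma(u,v)[i\mapsto1-b]$ excludes $u$. The other case is symmetric.

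In particular, $\delta[u]\cap\delta[v]=\emptyset$. So we may let $\alpha(r)(c)$ be $b$ if $u\sqsubseteq r$, be $1-b$ if $v\sqsubseteq r$, and be $\bot$ otherwise. Both maps are computable, and (S1) follows from \eqref{eq:beta}.

(iv) Verification of (S2).

Let $p,p'$ name distinct points $x,y$. The sequence $\sigma(p_{\leq m},p'_{\leq m})$ increases to a $\psi$-name $t$ of $\{x,y\}$. This name has exactly one $\bot$, say at position $i$. By heredity, there is a digit $b$ such that $t[i\mapsto b]$ names $\{x\}$ and $t[i\mapsto1-b]$ names $\{y\}$. The machine from (ii) accepts both $(t[i\mapsto b],p')$ and $(t[i\mapsto1-b],p)$. Hence $c=(p_{\leq m},p'_{\leq m},i,b)$ is a certificate for large $m$. We have $\alpha(p)(c)=b$ and $\alpha(p')(c)=1-b$.
\end{proof}
\end{proposition}

\subsection{Existence of separating pairs relative to an oracle}

\begin{proposition}\label{prop:oracle}
If every compact subset of $\X$ is Hausdorff in the subspace topology, then $\X$ has a separating pair relative to some oracle.
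\begin{proof}
Put $P_w=\delta^{-1}(\delta[w])$. Call $(u,v)$ \emph{separated} if $\cl(P_u)\cap P_v=\emptyset=P_u\cap\cl(P_v)$, with closures taken in $\Cantor$. As $\Cantor$ is metrizable, for each such pair we can fix disjoint open sets $O_0\supseteq P_u$ and $O_1\supseteq P_v$. At the position $(u,v)$, let $\beta(r)$ have the digit $i$ if $r\in O_i$. Let $\alpha(r)$ have the digit $0$ there if $u\sqsubseteq r$, and $1$ if $v\sqsubseteq r$. All other entries are $\bot$. These maps are computable relative to an oracle and satisfy (S1).

For (S2), let $p,p'$ name distinct points $x,y$. It suffices to show that some pair $(p_{\leq m},p'_{\leq m})$ is separated. Suppose not. The sets involved decrease with $m$, so after exchanging $p$ and $p'$ if necessary, $\cl(P_{p_{\leq m}})$ meets $P_{p'_{\leq m}}$ for every $m$. By continuity of $\delta$, there are points
\[
z_m\in\delta[p'_{\leq m}]\quad\text{and}\quad z_{m,j}\in\delta[p_{\leq m}]
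\quad\text{with}\quad z_{m,j}\to z_m\ \ (j\to\infty).
\]
Let $L$ consist of $x$, $y$ and all these points. Consider open sets $U\ni x$ and $V\ni y$. For all large $m$ we have $z_m\in V$, and $z_{m,j}\in U$ for every $j$. Thus $L\setminus(U\cup V)$ is covered by finitely many of the compact subsets $\{z_m\}\cup\{z_{m,j}\mid j\in\N\}$ of $L$. This shows that $L$ is compact. Moreover, $z_{m,j}\in U\cap V$ if $m$ is large and $j$ is sufficiently large. So $L$ is not Hausdorff, a contradiction.
\end{proof}
\end{proposition}

\section{Main result}\label{sec:main}

We first use a separating pair to cover each compact set by a compact set of names. We then remove duplicate names where this is possible, and code the result as a tree.

\subsection{Compact sets of names}

\begin{proposition}\label{prop:lift}
Let $\X$ be computably admissible and have a separating pair. From $K\in\K_+(\X)$ we can compute a compact set $Z\subseteq\dom(\delta)$ with $\delta(Z)=K$.
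\begin{proof}
For a word $w$, let $\alpha(w)$ and $\beta(w)$ consist of the digits that the machines for $\alpha$ and $\beta$ write within $|w|$ steps, reading only $w$. For $p\in\dom(\delta)$, the sequences $\alpha(p_{\leq m})$ and $\beta(p_{\leq m})$ increase to $\alpha(p)$ and $\beta(p)$.

By Proposition~\ref{prop:examples}(1) and Lemma~\ref{lem:covernames}, we can compute a cover name $\Phi$ of $K$. Identify subsets of $\Words$ with points of Cantor space. Let $D$ be the set of all $N\subseteq\Words$ such that
\begin{itemize}
\item[(a)] $N\cap F\neq\emptyset$ for every $F\in\Phi$, and
\item[(b)] $\alpha(u)$ is compatible with $\beta(w)$ for all $u,w\in N$.
\end{itemize}
A violation of either condition can be recognized from finitely much information. So we can compute $D$ as a closed set.

Let $N\in D$. There is some $p\in\delta^{-1}(K)$ all of whose prefixes lie in $N$. Otherwise (C2) would apply to $\Words\setminus N$, contrary to (a). We claim that, for every such $p$ and every $r\in\dom(\delta)$,
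\begin{equation}\label{eq:point}
\delta(r)\neq\delta(p)\iff\alpha(r)\text{ is incompatible with }\alpha(u)\text{ for some }u\in N.
\end{equation}
If $\delta(r)\neq\delta(p)$, then by (S2) a sufficiently long prefix $u$ of $p$ is a witness. Suppose that $\delta(r)=\delta(p)$, and let $u\in N$. By (b), $\alpha(u)$ is compatible with every $\beta(p_{\leq m})$, and hence with $\beta(p)$. Since $\alpha(r)\preceq\beta(p)$ by (S1), it is compatible with $\alpha(r)$ as well. This proves the claim.

The right side of \eqref{eq:point} does not mention $p$. So $f(N)=\delta(p)$ defines a map $f:D\to K$. The right side is also semidecidable, so from $N$ we can compute $\{f(N)\}\in\A(\X)$. Intersecting with $K$ gives $\{f(N)\}\in\K(\X)$, and computable admissibility gives $f(N)$.

Finally, $f$ is onto. For $x\in K$, put $N_x=\{w\mid x\in\delta[w]\}$. It satisfies (a) by (C1). Any $u,w\in N_x$ extend to names $p,q$ of $x$, and then $\alpha(u)\preceq\alpha(p)\preceq\beta(q)$ and $\beta(w)\preceq\beta(q)$. So $N_x$ satisfies (b). It contains all prefixes of each name of $x$, whence $f(N_x)=x$. Observation~\ref{obs:push} now yields $Z$.
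\end{proof}
\end{proposition}

\subsection{Preparation for the main theorem}

In this subsection $\X$ is computably admissible and computably Hausdorff. We are given a non-empty compact set $Z\subseteq\dom(\delta)$, and we put $K=\delta(Z)$. For a clopen set $A\subseteq\Cantor$, given as a finite union of cylinders, let
\[
H(A)=\delta(Z\cap A).
\]
We can compute $H(A)$ both as a compact and as a closed subset of $\X$.

\begin{lemma}\label{lem:covers}
From $Z$ we can compute open sets $U_{n,i}$ and closed sets $H_{n,i}\subseteq K$, for $n\in\N$ and $i\in\{0,1\}$, such that
\begin{enumerate}
\item $K\subseteq U_{n,0}\cup U_{n,1}$ and $K\cap U_{n,i}\subseteq H_{n,i}$;
\item for all distinct $x,y\in K$ there is $n$ with $x\notin H_{n,1}$ and $y\notin H_{n,0}$.
\end{enumerate}
In particular, $K$ is Hausdorff.
\begin{proof}
Enumerate, with repetitions, all pairs $(B_{n,0},B_{n,1})$ of clopen sets for which $H(B_{n,0})\cap H(B_{n,1})=\emptyset$. This condition is semidecidable and holds for $(\emptyset,\emptyset)$. Put
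\[
U_{n,i}=X\setminus H(B_{n,i}),\qquad H_{n,i}=H(B_{n,i}^c).
\]
The first item follows.

The relation $E=\{(p,q)\in Z^2\mid\delta(p)=\delta(q)\}$ is closed, since $\X$ is computably Hausdorff. Let $Z_x$ and $Z_y$ be the fibres in $Z$ of distinct points $x,y\in K$. The compact set $Z_y\times Z_x$ is disjoint from $E$. So there are clopen sets $B_0\supseteq Z_y$ and $B_1\supseteq Z_x$ with $(B_0\times B_1)\cap E=\emptyset$. The pair $(B_0,B_1)$ occurs in our list, and its index $n$ satisfies the second item. The sets $K\setminus H_{n,1}$ and $K\setminus H_{n,0}$ are then disjoint neighbourhoods of $x$ and $y$ in $K$.
\end{proof}
\end{lemma}

\begin{definition}\label{def:tight}
A non-empty compact set $C\subseteq\dom(\delta)$ is \emph{tight} if
\begin{itemize}
\item[(T1)] there is a continuous $\rho:\delta^{-1}(\delta(C))\to C$ with $\delta(\rho(r))=\delta(r)$ for all $r$ in its domain;
\item[(T2)] if $\delta(C)$ is totally disconnected, then $\delta$ is injective on $C$.
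\end{itemize}
\end{definition}

Compact subsets of $\X$ are closed, so in the situation of (T2) the map $\delta:C\to\delta(C)$ is a homeomorphism.

\begin{proposition}\label{prop:tight}
From $Z$ we can compute a tight set $C$ with $\delta(C)=K$.
\begin{proof}
(i) Shrinking the covers.

Take the sets from Lemma~\ref{lem:covers}. For each $n$, search for a clopen set $A$ such that
\begin{equation}\label{eq:search}
H(A)\cap H(A^c)=\emptyset,\qquad H(A)\subseteq U_{n,0},\qquad H(A^c)\subseteq U_{n,1}.
\end{equation}
These conditions are semidecidable. Define
\[
(G_{n,0},G_{n,1})=
\begin{cases}
(H(A),H(A^c))&\text{if $A$ is the first set found by the $n$-th search},\\
(H_{n,0},H_{n,1})&\text{if the $n$-th search never succeeds}.
\end{cases}
\]
In both cases $G_{n,i}\subseteq H_{n,i}$. Hence we can compute $G_{n,i}\in\A(\X)$ without knowing which case occurs: we enumerate the complement of $H_{n,i}$, and add the complement of the new set if the search succeeds.

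In both cases the interiors of $G_{n,0}$ and $G_{n,1}$ relative to $K$ cover $K$. In the first case this is because they partition $K$ into two closed sets. In the second it follows from Lemma~\ref{lem:covers}(1).

(ii) Definition of $C$.

For $q\in\Cantor$, we can compute the compact set $K_q=K\cap\bigcap_n G_{n,q(n)}$. So we can compute the closed set $D=\{q\mid K_q\neq\emptyset\}$. By Lemma~\ref{lem:covers}(2), each $K_q$ has at most one element. For $q\in D$, let $f(q)$ be this element. The map $f:D\to K$ is onto, and we can evaluate it by computable admissibility. Let $R$ be its realizer and put $C=R(D)$. By Observation~\ref{obs:push} we can compute $C$, and $\delta(C)=K$.

(iii) Verification of (T1).

Let $r\in\delta^{-1}(K)$ and $n\in\N$. Since the relative interiors of $G_{n,0}$ and $G_{n,1}$ cover $K$, there is a shortest $w\sqsubseteq r$ such that $\delta[w]\cap K\subseteq G_{n,i}$ for some $i$. Let $q_r(n)$ be the least such $i$. The map $r\mapsto q_r$ is continuous, and $\delta(r)\in K_{q_r}$. Thus $q_r\in D$ and $f(q_r)=\delta(r)$. We can take $\rho(r)=R(q_r)$.

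(iv) Verification of (T2).

Suppose that $K$ is totally disconnected. Being compact and Hausdorff, it is zero-dimensional. So for each $n$ there is a relatively clopen $Q\subseteq K$ with $Q\subseteq U_{n,0}$ and $K\setminus Q\subseteq U_{n,1}$. The preimage of $Q$ in $Z$ is relatively clopen, and hence equals $Z\cap A$ for a clopen $A\subseteq\Cantor$. This $A$ satisfies \eqref{eq:search}.

Therefore every search succeeds, and $G_{n,0}\cap G_{n,1}=\emptyset$ for all $n$. It follows that $f=\delta\circ R$ is injective, so $\delta$ is injective on $C=R(D)$.
\end{proof}
\end{proposition}

\subsection{Main theorem}

We define $\psi_\delta:\subseteq\T^\omega\to\K_+(\X)$ by
\[
\dom(\psi_\delta)=\{p\mid p\text{ is reduced and }[T_p]\text{ is tight}\},
\qquad
\psi_\delta(p)=\delta([T_p]).
\]

\begin{theorem}\label{theo:main}
Let $\X=(X,\delta)$ be computably admissible and computably Hausdorff. The following are equivalent:
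\begin{enumerate}
\item $\K_+(\X)$ has a faithful $\T^\omega$-representation.
\item $\K_{\leq2}(\X)$ has a faithful $\T^\omega$-representation.
\item $\X$ has a separating pair.
\item From $K\in\K_+(\X)$ we can compute a compact set $Z\subseteq\dom(\delta)$ with $\delta(Z)=K$.
\end{enumerate}
If they hold, then $\psi_\delta$ is a faithful tree representation of $\K_+(\X)$, and every $p\in\dom(\psi_\delta)$ has the following properties:
\begin{itemize}
\item[(a)] Every total $q\succeq p$ is a name of a singleton subset of $\psi_\delta(p)$.
\item[(b)] Relative to an oracle depending only on $p$, we can compute from any non-empty compact $B\subseteq\psi_\delta(p)$ a name $q\succeq p$ of $B$.
\item[(c)] If $\psi_\delta(p)$ is totally disconnected, then $\delta:[T_p]\to\psi_\delta(p)$ is a homeomorphism.
\end{itemize}
\begin{proof}
We obtain $1\Rightarrow2$ by restriction, $2\Rightarrow3$ from Proposition~\ref{prop:necessary}, and $3\Rightarrow4$ from Proposition~\ref{prop:lift}. We now assume 4 and prove the assertions about $\psi_\delta$, which imply 1.

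From $p\in\dom(\psi_\delta)$ we can compute $[T_p]$, and hence its image under $\delta$. Conversely, from $K\in\K_+(\X)$ we compute a tight set with image $K$, using 4 and Proposition~\ref{prop:tight}. Lemma~\ref{lem:trees}(3) turns it into a $\psi_\delta$-name of $K$. So $\psi_\delta$ is a tree representation of $\K_+(\X)$.

Fix $p\in\dom(\psi_\delta)$. Property (c) is (T2). Property (a) follows from Lemma~\ref{lem:trees}(1), since every singleton in $\dom(\delta)$ is tight.

For (b), let $\rho$ witness (T1) for $[T_p]$. Choose an oracle that computes $\rho$ and tells us the value of $p$ at each position. Given $B\subseteq\psi_\delta(p)$, compute a tight set $C_B$ with $\delta(C_B)=B$. Since $C_B\subseteq\dom(\rho)$, we can then compute
\[
C'=\rho(C_B)\subseteq[T_p].
\]
We have $\delta(C')=B$, and $C'$ is tight. Indeed, if $\rho_B$ witnesses (T1) for $C_B$, then $\rho\circ\rho_B$ witnesses it for $C'$. If $\delta$ is injective on $C_B$, then it is injective on $C'$, because $\delta\circ\rho=\delta$ on $C_B$. Lemma~\ref{lem:trees}(3) now gives a reduced $q\succeq p$ with $[T_q]=C'$. This proves (b).

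By Lemma~\ref{lem:trees}(1), every name above $p$ denotes a subset of $\psi_\delta(p)$. Together with (b), this shows that $\psi_\delta$ is hereditary. If $\psi_\delta(p)$ is finite, then it is discrete, so $|[T_p]|=|\psi_\delta(p)|$ by (c). Lemma~\ref{lem:trees}(2) gives condition (1) of Definition~\ref{def:faithful}, and (a) gives condition (2).
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:classes}
In each of the following cases, $\K_+(\X)$ has a faithful representation with the properties (a)--(c):
\begin{enumerate}
\item $\X$ is a computable metric space.
\item $\X$ is computably admissible, computably Hausdorff, and has an effectively open representation.
\item $\X=\mathcal{C}(\Y,\mathbf{Z})$, where $\Y$ has a computable dense sequence and $\mathbf{Z}$ is as in 1 or 2.
\item $\X$ is an arbitrary subspace of one of these spaces.
\end{enumerate}
\begin{proof}
Computable metric spaces are computably admissible. Computable admissibility passes to subspaces, and from $\mathbf{Z}$ to $\mathcal{C}(\Y,\mathbf{Z})$ \cite{pauly,schroder-survey}. Now use Proposition~\ref{prop:examples} and Theorem~\ref{theo:main}.
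\end{proof}
\end{corollary}

The third case includes the Kleene--Kreisel spaces $\N\langle k+1\rangle=\mathcal{C}(\N\langle k\rangle,\N)$, where $\N\langle0\rangle=\N$, since each $\N\langle k\rangle$ has a computable dense sequence \cite{normann}.

For compact spaces we get a converse to the approach of \cite{PT}. A \emph{computable dyadic subbase} in the sense of that paper amounts to a computable injection $\varphi:\X\to\T^\omega$ with a computable partial inverse.

\begin{corollary}
Let $\X$ be non-empty, computably admissible, computably Hausdorff and computably compact. Then $\K_+(\X)$ has a faithful representation iff $\X$ has a computable dyadic subbase.
\begin{proof}
Given $\varphi$, naming $x$ by the enumerations of the digits of $\varphi(x)$ yields an effectively open representation of $\X$. So Corollary~\ref{cor:classes} applies.

Conversely, apply item 4 of Theorem~\ref{theo:main} and Lemma~\ref{lem:covers} to $K=X$. Let $\varphi(x)$ have the digit $i$ at position $n$ iff $x\notin H_{n,1-i}$. This is well-defined and computable. By Lemma~\ref{lem:covers}, the intersection of the sets $H_{n,i}$ with $\varphi(x)(n)=i$ is $\{x\}$. So from $\varphi(x)$ we compute $\{x\}$ as a closed set, then as a compact set, and finally $x$.
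\end{proof}
\end{corollary}

\subsection{The topological version}

A space is \emph{sequentially Hausdorff} if no sequence has two different limits. For such a space, $\{(p,q)\mid\delta(p)=\delta(q)\}$ is closed in $\dom(\delta)^2$. So it is computably Hausdorff relative to some oracle. All proofs above relativize.

\begin{theorem}\label{theo:top}
For an admissible $T_1$-space $\X$, the following are equivalent:
\begin{enumerate}
\item Relative to some oracle, $\K_+(\X)$ has a faithful tree representation.
\item $\X$ is sequentially Hausdorff and, relative to some oracle, $\K_+(\X)$ has a faithful representation.
\item Every compact subset of $\X$ is Hausdorff.
\end{enumerate}
In particular, these statements hold for every admissible Hausdorff space.
\begin{proof}
For $2\Rightarrow3$, combine Theorem~\ref{theo:main} with the last assertion of Lemma~\ref{lem:covers}. For $3\Rightarrow1$, combine Propositions~\ref{prop:oracle} and~\ref{prop:examples}(1) with Theorem~\ref{theo:main}.

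For $1\Rightarrow2$, let $\psi(p)=\gamma([T_p])$ be faithful. Suppose that $(z_n)$ converges to two distinct points $a$ and $b$. As $\X$ is $T_1$, no value occurs infinitely often in this sequence. So we may assume that $a,b,z_0,z_1,\ldots$ are pairwise distinct. For $I\subseteq\N$, viewed as a point of Cantor space, put
\[
K_I=\{a,b\}\cup\{z_n\mid n\in I\}.
\]
The map $g$ given by $g(0^n1^\omega)=z_n$ and $g(0^\omega)=a$ is continuous, and so has a continuous realizer. The set $K_I$ is the union of $\{b\}$ with the $g$-image of a closed set computable from $I$. Hence there is a continuous map $I\mapsto p_I\in\T^\omega$ with $\psi(p_I)=K_I$. Write $C_I=[T_{p_I}]$.

For $x\in K_\N$ and $w\in\Words$, let $P_{x,w}=\{I\mid x\in\gamma(C_I\cap[w])\}$. This set is closed by Lemma~\ref{lem:trees}(1), because $\gamma^{-1}(x)$ is closed in $\dom(\gamma)$ and $C_I\subseteq\dom(\gamma)$. If $I$ is finite, then $|C_I|\leq|K_I|$ by faithfulness and Lemma~\ref{lem:trees}(2), so $\gamma$ is injective on $C_I$. Thus, for incomparable $w$ and $w'$, the closed set $P_{x,w}\cap P_{x,w'}$ contains no finite $I$ and is nowhere dense. By the Baire category theorem, some infinite $I$ avoids all these countably many sets. For this $I$, the map $\gamma:C_I\to K_I$ is a bijection.

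Let $r\in C_I$. The set $K_I\setminus\{\gamma(r)\}$ still contains $a$ or $b$, so it is compact. By heredity it equals $\gamma([T_q])$ for some $q\succeq p_I$. Since $[T_q]\subseteq C_I$, bijectivity gives $[T_q]=C_I\setminus\{r\}$. So $r$ is isolated in $C_I$. Then $C_I$ is infinite, compact and discrete, which is impossible.
\end{proof}
\end{theorem}

\subsection{Limits of the theorems}

Each example below starts from a represented $T_1$-space $\Y$. Let $\Y_\kappa$ be the same set, with $y$ named by the names of $\{y\}\in\K(\Y)$. By a construction of \name{Schr\"oder} (see \cite{pauly,schroder-survey}), $\Y_\kappa$ is computably admissible, $\id:\Y\to\Y_\kappa$ is computable, and $\Op(\Y)$ and $\Op(\Y_\kappa)$ are computably the same. Hence so are $\K(\Y)$ and $\K(\Y_\kappa)$.

If $\Y$ is computably Hausdorff, then so is $\Y_\kappa$. Indeed, $x\in Y\setminus\{y\}$ is semidecidable for $x\in\Y_\kappa$ and $y\in\Y$. This lets us compute $Y\setminus\{x\}\in\Op(\Y)=\Op(\Y_\kappa)$ from $x$.

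It is known that computably Hausdorff spaces need not be Hausdorff; see \cite[Section 2.1]{NPPV}. Our first example uses a classical space, the one-point compactification of the metric fan.

\begin{example}\label{ex:fan}
There is a countable, computably admissible, computably Hausdorff, computably compact space $\X$ such that $\K_+(\X)$ has no faithful representation relative to any oracle.
\begin{proof}
Represent $Y=\{a,b\}\cup\N^2$ by the following names, for all $n,k\in\N$:
\[
0\,0^n1\,0^\omega\mapsto a,\qquad
1\,0^\omega\mapsto b,\qquad
0\,0^n1\,0^k1^\omega\mapsto(n,k),\qquad
1\,0^n1\,0^k1^\omega\mapsto(n,k).
\]
To semidecide inequality, accept if one name starts with $0\,0^n1$ and the other with $1\,0^{n+1}$. Also accept if one name has revealed a pair $(n,k)$ and the other has departed from both names of $(n,k)$.

Let $W$ describe an open set $U$. Then $U=Y$ iff there are $m,l$ such that $W$ contains a prefix of $1\,0^m$, it contains a prefix of $0\,0^n1\,0^l$ for each $n<m$, and $(n,k)\in U$ for all $n<m$ and $k<l$. So $\Y$ is computably compact.

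Every neighbourhood of $b$ contains an entire column $\{n\}\times\N$, and every neighbourhood of $a$ meets every column. Thus $\X=\Y_\kappa$ is compact and sequentially Hausdorff, but not Hausdorff. Theorem~\ref{theo:top} applies.
\end{proof}
\end{example}

The next example shows that no topological condition can replace separating pairs in Theorem~\ref{theo:main}.

\begin{example}\label{ex:two}
There is a computably admissible, computably Hausdorff, computably compact space $\X$, homeomorphic to the disjoint union of two convergent sequences with their limits, such that $\K_+(\X)$ has no faithful representation.
\begin{proof}
Fix a non-computable $S\subseteq\N$. Represent $Y=\{a,b\}\cup\N$ by
\begin{gather*}
00\,0^\omega\mapsto a,\qquad 01\,0^\omega\mapsto b,\qquad 1\,0^k1^\omega\mapsto k\quad(k\in\N),\\
00\,0^k1^\omega\mapsto k\quad(k\in S),\qquad 01\,0^k1^\omega\mapsto k\quad(k\notin S).
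\end{gather*}
The points of $\N$ are isolated. A set containing $a$ is a neighbourhood of $a$ iff it contains almost all of $S$, and likewise for $b$ and $\N\setminus S$.

To semidecide inequality, accept if the names start with $00$ and $01$. Also accept if one has revealed a number $k$ and the other has departed from all three of $00\,0^k1^\omega$, $01\,0^k1^\omega$ and $1\,0^k1^\omega$. An open set described by $W$ equals $Y$ iff, for some $m$, it contains $0,\ldots,m-1$ and $W$ contains prefixes of $00\,0^m$ and of $01\,0^m$. So $\Y$ is computably Hausdorff and computably compact. Put $\X=\Y_\kappa$.

If $\K_+(\X)$ had a faithful representation, then $\Y$ would have a separating pair $(\alpha,\beta)$, by Theorem~\ref{theo:main} and Proposition~\ref{prop:examples}(2). Choose a position $n$ and a digit $c$ with $\alpha(00\,0^\omega)(n)=c$ and $\alpha(01\,0^\omega)(n)=1-c$. By continuity of $\alpha$ and (S1), for all large $k$ the value $\beta(1\,0^k1^\omega)(n)$ is $c$ if $k\in S$, and $1-c$ if $k\notin S$. This makes $S$ computable, a contradiction.
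\end{proof}
\end{example}

Finally, the word ``tree'' cannot be deleted from item 1 of Theorem~\ref{theo:top}.

\begin{example}\label{ex:double}
There is a computably admissible $T_1$-space $\X$ that is not sequentially Hausdorff, and for which $\K_+(\X)$ has a faithful representation.
\begin{proof}
Represent $Y=\{a,b\}\cup\N$ by the total map $\gamma$ with $\gamma(0\,0^\omega)=a$, $\gamma(1\,0^\omega)=b$, and $\gamma(e\,0^n1\,q)=n$ for $e\in\{0,1\}$ and $q\in\Cantor$. Put $\X=\Y_\kappa$. The sequence $0,1,2,\ldots$ converges to both $a$ and $b$.

Let $K$ be non-empty and compact. At position $0$, permit the digit $0$ if $b\notin K$, and the digit $1$ if $a\notin K$. At position $n+1$, permit $0$ if $n\notin K$, and $1$ if $K\subseteq\{0,\ldots,n\}$. A \emph{code} of $K$ has a permitted digit wherever there is one, and $\bot$ elsewhere. The conditions are semidecidable, so we can compute a code from $K$.

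If $K$ meets $\{a,b\}$, then its code has $\bot$ at $n+1$ for $n\in K$, and $0$ at $n+1$ for $n\notin K$. It has $\bot$ at position $0$ iff $a,b\in K$. Otherwise $K$ is a finite subset of $\N$, say with maximum $m$. Then the first $1$ after position $0$ is at $m+1$, and $\bot$ occurs exactly at the positions $n+1$ with $n\in K\setminus\{m\}$.

In both cases a code $p$ satisfies $K=\gamma(\{q\in\Cantor\mid p\preceq q\})$, so $K$ is computable from $p$. For finite $K$, it has $|K|-1$ copies of $\bot$. Every total $q$ is a code of $\{\gamma(q)\}$. A digit permitted for $K$ is permitted for each subset of $K$, so $p$ extends to a code of any non-empty compact subset. Hence the codes form a faithful representation.
\end{proof}
\end{example}

\begin{question}
For which admissible $T_1$-spaces $\X$ that are not sequentially Hausdorff does $\K_+(\X)$ have a faithful representation relative to some oracle?
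\end{question}

\section{Applications to choice on compact sets}\label{sec:choice}

Extending work of \name{Le Roux} and \name{Pauly} \cite{leroux}, it is shown in \cite{PT} that choice from finite closed sets has the same Weihrauch degree in all computably compact computable metric spaces that contain a computable copy of $\Cantor$. Theorem~\ref{theo:main} lets us enlarge both the class of spaces and the class of sets. We refer to \cite{BGP} for strong Weihrauch reducibility $\leq_{\mathrm{sW}}$.

Let $\mathcal{P}$ be a class of totally disconnected compact spaces that is closed under homeomorphism. Let $\mathrm{K}_{\X,\mathcal{P}}$ be the problem of finding a point in a given set $K\in\K_+(\X)$ that belongs to $\mathcal{P}$. If $\X$ is computably compact and computably Hausdorff, this is closed choice restricted to $\mathcal{P}$.

\begin{corollary}
Let $\X$ be computably admissible and have a separating pair. Then $\mathrm{K}_{\X,\mathcal{P}}\leq_{\mathrm{sW}}\mathrm{K}_{\Cantor,\mathcal{P}}$. If there is a computable injection $j:\Cantor\to\X$, then
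\[
\mathrm{K}_{\X,\mathcal{P}}\equiv_{\mathrm{sW}}\mathrm{K}_{\Cantor,\mathcal{P}}.
\]
The reductions do not depend on $\mathcal{P}$.
\begin{proof}
Given $K$, compute a $\psi_\delta$-name $p$ of it. By Theorem~\ref{theo:main}(c), $[T_p]$ belongs to $\mathcal{P}$, and each of its elements names a point of $K$.

Conversely, from a closed $C\subseteq\Cantor$ we compute the compact set $j(C)$. It is homeomorphic to $C$, since compact subsets of $\X$ are closed. From $x\in j(C)$ we compute the closed singleton $\{q\in\Cantor\mid j(q)=x\}$, and hence its element, which lies in $C$.
\end{proof}
\end{corollary}

Taking for $\mathcal{P}$ the finite spaces gives the invariance result of \cite{PT} without compactness or metrizability of $\X$. We can equally take the countable compact Hausdorff spaces, those of a prescribed Cantor--Bendixson rank, or any single totally disconnected homeomorphism type.

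\begin{thebibliography}{99}

\bibitem{BCR}
S.~Barbieri, N.~Carrasco-Vargas and C.~Rojas:
\emph{Effective dynamical systems beyond dimension zero and factors of SFTs}.
arXiv:2401.07973.

\bibitem{BGP}
V.~Brattka, G.~Gherardi and A.~Pauly:
\emph{Weihrauch complexity in computable analysis}.
In: Handbook of Computability and Complexity in Analysis, Springer, 2021.

\bibitem{debrecht}
M.~de Brecht:
\emph{Effective quasi-Polish categories of overt discrete spaces and compact Hausdorff spaces}.
arXiv:2608.23648.

\bibitem{escardo}
M.~Escard\'o:
\emph{Exhaustible sets in higher-type computation}.
Logical Methods in Computer Science 4(3), 2008. arXiv:0808.0441.

\bibitem{leroux}
S.~Le Roux and A.~Pauly:
\emph{Finite choice, convex choice and finding roots}.
Logical Methods in Computer Science 11(4:6), 2015.

\bibitem{NPPV}
E.~Neumann, A.~Pauly, C.~Pradic and M.~Valenti:
\emph{Computably discrete represented spaces}.
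arXiv:2504.07020.

\bibitem{normann}
D.~Normann:
\emph{Recursion on the Countable Functionals}.
Lecture Notes in Mathematics 811, Springer, 1980.

\bibitem{pauly}
A.~Pauly:
\emph{On the topological aspects of the theory of represented spaces}.
Computability 5(2), 159--180, 2016. arXiv:1204.3763.

\bibitem{PT}
A.~Pauly and H.~Tsuiki:
\emph{Computable dyadic subbases and $\mathbf{T}^\omega$-representations of compact sets}.
arXiv:1604.00258.

\bibitem{schroder-survey}
M.~Schr\"oder:
\emph{Admissibly represented spaces and qcb-spaces}.
In: Handbook of Computability and Complexity in Analysis, Springer, 2021. Numbering as in arXiv:2004.09450.

\bibitem{tsuiki}
H.~Tsuiki:
\emph{Real number computation through Gray code embedding}.
Theoretical Computer Science 284(2), 467--485, 2002.

\bibitem{weihrauch}
K.~Weihrauch:
\emph{Computable Analysis}.
Springer, 2000.

\end{thebibliography}

\end{document}
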